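\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\bb}{\mathbf b}

\begin{document}
\title[Dirichlet non-improvable but not well-approximable numbers]{A zero--full law for Dirichlet non-improvable numbers that are not well-approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(\Psi)$ be the set of $x\in[0,1)$ with $a_n(x)a_{n+1}(x)>\Psi(q_n(x))$ infinitely often, and let $\K(\Phi)$ be the set of $1/q^2\Phi(q)$-approximable numbers. Bakhtawar, Bos and Hussain found the Hausdorff dimension of $G(\Psi)\setminus\K(C\Psi)$. We determine its Hausdorff $f$-measure for every dimension function $f$, every unbounded non-decreasing $\Psi$ and every $C>0$. Unlike the dimension, the measure can depend on $C$. For two unrelated functions we give a convergence test and a divergence test for $G(\Psi)\setminus\K(\Phi)$. Under a mild regularity condition they combine into a zero--full law below an explicit threshold, above which the set is empty. At the threshold no zero--full law exists: the set can have positive and finite $s$-dimensional measure with $0<s<1$.
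\end{abstract}
\maketitle

\section{Introduction}

By Dirichlet's theorem, the system $|qx-p|\le 1/t$, $1\le q<t$, has an integer solution for every real $x$ and every $t>1$. One can ask for better approximations either infinitely often or for all large $t$. The first question leads to the set
\[
\K(\Phi):=\Big\{x\in[0,1):\Big|x-\frac pq\Big|<\frac1{q^2\Phi(q)}\text{ for infinitely many }(p,q)\in\mathbb Z\times\mathbb N\Big\}.
\]
The second leads to the set $D(\psi)$ of $x\in[0,1)$ for which $|qx-p|<\psi(t)$, $1\le q<t$, is solvable for all large $t$. Here $\psi$ is non-increasing and $t\psi(t)<1$. Write $a_n(x)$ for the partial quotients of $x$ and $p_n(x)/q_n(x)$ for its convergents, and put
\[
G(\Psi):=\{x\in[0,1):a_n(x)a_{n+1}(x)>\Psi(q_n(x))\text{ for infinitely many }n\}.
\]
Kleinbock and Wadleigh \cite[Lemma 2.2]{KW} showed that
\begin{equation}\label{incl}
G(\Psi)\subset D(\psi)^c\subset G(\Psi/4),\qquad\text{where }\Psi(t)=\frac1{1-t\psi(t)}-1.
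\end{equation}

Throughout, $\Psi,\Phi:[1,\infty)\to(0,\infty)$ are non-decreasing. Let $0<s<1$. By the theorems of Jarn\'ik \cite{Ja} and of Hussain, Kleinbock, Wadleigh and Wang \cite{HKWW}, both $\HH^s(\K(\Psi))$ and $\HH^s(G(\Psi))$ are zero or infinite according as
\begin{equation}\label{jar}
\sum_q q\big(q^2\Psi(q)\big)^{-s}
\end{equation}
converges or diverges. Bos, Hussain and Simmons \cite{BHS} found the criterion for $\HH^f(G(\Psi))$ when $f(r)/r$ is quasi-monotone and tends to infinity as $r\to0$. When two sets both have infinite measure, this gives no information on their difference, for which the following is known.

\begin{thm}[Bakhtawar--Bos--Hussain \cite{BBH}]\label{bbh}
If $\Psi$ is unbounded and $C>0$, then
\[
\dim_{\rm H}\big(G(\Psi)\setminus\K(C\Psi)\big)=\frac2{2+\tau},\qquad\tau=\liminf_{q\to\infty}\frac{\log\Psi(q)}{\log q}.
\]
\end{thm}

Unboundedness is not stated in \cite{BBH}, but it is needed. For bounded $\Psi$, the points outside $\K(C\Psi)$ satisfy $a_n\le C\sup\Psi$ eventually, so they form a set of dimension less than one.

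Li, Wang and Xu \cite{LWX} considered two different functions, with $\K(\Phi)$ defined by the condition $a_{n+1}\ge\Phi(q_n)$. For $\Psi=q^{t_1}$ and $\Phi=q^{t_2}$ they obtained the dimension $2/(2+t_1)$ if $t_1\le t_2$, and $1-t_1/(2+t_2)$ if $t_2<t_1<t_2+t_2/(1+t_2)$. They also showed that at the endpoint the answer is sensitive to a constant factor in $\Psi$. The Fourier dimension of the difference set is studied in \cite{TZ}, and the analogous problem for functions of $n$ in \cite{HLS}.

In this article we determine the Hausdorff measure of the difference set. From now on $\Phi$ is unbounded. Changing $\Phi$ on a bounded interval does not change $\K(\Phi)$, so we assume that $\Phi\ge M$, where $M$ is a large absolute constant chosen in Section \ref{S3}. Let
\[
\rho(Q):=\Big|\Big\{x\in[0,1):\Big|x-\frac pq\Big|\ge\frac1{q^2\Phi(q)}\text{ for all }p\in\mathbb Z,\ 1\le q\le Q\Big\}\Big|,
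\]
where $|\cdot|$ is Lebesgue measure. A \emph{dimension function} is a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. We attach to it the function
\begin{equation}\label{F}
F(r):=r\inf_{0<y\le r}\frac{f(y)}{y}\,\rho(y^{-1/2}),\qquad F(0):=0.
\end{equation}
A set $E$ has \emph{full} $\HH^f$-measure if $\HH^f(E\cap J)=\HH^f(J)$ for every interval $J\subset[0,1)$.

\begin{thm}\label{one}
Let $\Psi$ be unbounded, let $C>0$, and let $f$ be any dimension function. Define $F$ using $\Phi=\max\{C\Psi,M\}$. Then $G(\Psi)\setminus\K(C\Psi)$ has zero or full $\HH^f$-measure according as
\begin{equation}\label{ser}
\sum_{k\ge0}\ \sum_{0\le j\le\log_2\Psi(2^k)}2^{2k+j}F\Big(\frac{2^{-2k-j}}{\Psi(2^{k+j})}\Big)
\end{equation}
converges or diverges. For $f(r)=r^s$ with $0<s<1$, this series may be replaced by \eqref{jar}.
\end{thm}

The series \eqref{ser} is that of \cite{BHS} for $G(\Psi)$, with $f$ replaced by $F$. The factor $\rho$ can be evaluated unless $\Phi$ grows very slowly.

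\begin{pro}\label{rho}
{\rm(i)} If $\sum_q1/(q\Phi(q))<\infty$, then $\rho\asymp1$. In this case $F\asymp f$ whenever $f(r)/r$ is non-increasing.

{\rm(ii)} If $\Phi(q)\gg(\log q)^\gamma$ for some $\gamma>1/2$, then
$\displaystyle\rho(Q)\asymp\exp\Big(-\frac{12}{\pi^2}\int_1^Q\frac{dt}{t\Phi(t)}\Big)$.
\end{pro}

For example, take $\Psi(q)=\log 2q$ and $f(r)=r(\log1/r)^\beta$ for small $r$. Then $F\equiv0$ if $\beta<12/(\pi^2C)$, and $F(r)\gg r$ near $0$ otherwise. Hence
\[
\HH^f\big(G(\Psi)\setminus\K(C\Psi)\big)=\begin{cases}0&\text{if }\beta<12/(\pi^2C),\\ \infty&\text{if }\beta\ge12/(\pi^2C).\end{cases}
\]
Gauges of this kind occur in the work of Simmons \cite{Si} on the complement of $\K(\Phi)$.

Theorem \ref{one} follows from a result on arbitrary pairs $\Psi,\Phi$. For an array $\bb=(b_{k,j})_{k,j\ge0}$ with entries in $(0,\infty]$, put
\[
\sigma_{k,j}:=F(2^{-2k-j}),\qquad\kappa_{k,j}:=2^jF(2^{-2k-j}/b_{k,j}),
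\]
\begin{equation}\label{Lam}
\Lambda_k(\bb):=\inf_{m\ge0}\Big(\sigma_{k,m}+\sum_{0\le j<m}\kappa_{k,j}\Big),\qquad S(\bb):=\sum_{k\ge0}4^k\Lambda_k(\bb).
\end{equation}
Here $2^k$ and $2^j$ stand for the sizes of $q_{n-1}$ and $a_n$. The values $a_n\ge2^m$ are covered by a single interval, and the smaller values one at a time. For $\lambda\ge1$, call a pair of reals $t,a\ge1$ \emph{$\lambda$-admissible} if
\[
\lambda a\le\Phi(t)\qquad\text{and}\qquad\lambda\Psi(q)\le a\Phi(q)\ \text{ for all }q\in[at,\lambda at].
\]
Let $b^\lambda_{k,j}$ be the infimum of $\Psi(\lambda at)$ over the $\lambda$-admissible pairs $(t,a)\in[2^k,2^{k+1})\times[2^j,2^{j+1})$, with $\inf\emptyset=\infty$.

\begin{thm}\label{two}
Let $\Phi$ be unbounded and let $f$ be any dimension function.
\begin{itemize}
\item[\rm(i)] If $S(\bb^1)<\infty$, then $\HH^f(G(\Psi)\setminus\K(\Phi))=0$.
\item[\rm(ii)] If $S(\bb^\lambda)=\infty$ for some $\lambda>1$, then $G(\Psi)\setminus\K(\Phi)$ has full $\HH^f$-measure.
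\end{itemize}
\end{thm}

To say when the two tests meet, put
\[
A(q):=\sup\{a\in[1,q]:a\le\Phi(q/a)\},\qquad\alpha(q):=\max\{1,\Psi(q)/\Phi(q)\}.
\]
Call $(\Psi,\Phi)$ \emph{subcritical} if $\limsup_{q\to\infty}\Psi(q)/(A(q)\Phi(q))<1$. Call it \emph{regular} if there is $K$ such that every large $q$ lies in an interval $[Q,2Q]$ on which $\Psi\le K\Psi(q)$ and $\alpha\le K\alpha(q)$. Regularity holds with $Q=q/2$ if $\Psi/\Phi$ is bounded or monotone, or if $\Phi(2q)\ll\Phi(q)$. It holds with $Q=q$ if $\Psi(2q)\ll\Psi(q)$.

\begin{thm}\label{reg}
{\rm(i)} If $\Psi(q)\ge A(q)\Phi(q)$ for all large $q$, then $G(\Psi)\setminus\K(\Phi)=\emptyset$.

{\rm(ii)} Let $(\Psi,\Phi)$ be regular and subcritical. Put $b_{k,j}=\Psi(2^{k+j})$ if $\alpha(2^{k+j})\le2^j\le2A(2^{k+j})$, and $b_{k,j}=\infty$ otherwise. Then, for every dimension function $f$, the set $G(\Psi)\setminus\K(\Phi)$ has zero or full $\HH^f$-measure according as $S(\bb)$ is finite or infinite. The same holds for $D(\psi)^c\setminus\K(\Phi)$, with $\psi$ as in \eqref{incl}.
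\end{thm}

\begin{cor}\label{dim}
Let $(\Psi,\Phi)$ be regular and subcritical, and let $q$ run over the powers of $2$. For $0<s<1$, the measure $\HH^s(G(\Psi)\setminus\K(\Phi))$ is zero or infinite according as
\begin{equation}\label{sser}
\sum_{q}\Big(\frac{q^2}{\alpha(q)}\Big)^{1-s}\frac1{\max\{\alpha(q),\Psi(q)^s\}}
\end{equation}
converges or diverges. Consequently
\[
\dim_{\rm H}\big(G(\Psi)\setminus\K(\Phi)\big)=\limsup_{q\to\infty}\min\Big\{\frac{\log(q^2/\alpha(q)^2)}{\log(q^2/\alpha(q))},\ \frac{\log(q^2/\alpha(q))}{\log(q^2\Psi(q)/\alpha(q))}\Big\}.
\]
\end{cor}

For powers this recovers the values in \cite{LWX} and shows that the measure at the critical exponent is infinite. It also gives the exact constant at the endpoint. If $\Phi=q^t$, then $A=q^{t/(1+t)}$ for large $q$. So for $\Psi=cq^{t+t/(1+t)}$ the set is empty if $c\ge1$, and has dimension $1/(1+t)$ and infinite $\HH^{1/(1+t)}$-measure if $c<1$.

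One would hope for a zero--full law for all pairs. There is none, so the gap in Theorem \ref{two} cannot be closed in general.

\begin{thm}\label{crit}
Let $\Phi(q)=q^2$ for large $q$, and let $0<s\le1/50$. There is a non-decreasing $\Psi$ with $\Psi(q)\sim q^{8/3}=A(q)\Phi(q)$ such that
\[
0<\HH^s\big(G(\Psi)\setminus\K(\Phi)\big)<\infty.
\]
\end{thm}

Section \ref{S2} collects preliminaries, and Section \ref{S3} describes the complement of $\K(\Phi)$. The two parts of Theorem \ref{two} are proved in Sections \ref{S4} and \ref{S5}, and its consequences in Section \ref{S6}. Section \ref{S7} treats the critical case.

Some of the ideas have precedents. Lemma \ref{sieve} is in the spirit of the Peres--Schlag method \cite{PS}. Two competing covers, as in \eqref{Lam}, appear in \cite{HLS}. The passage from local content bounds to Hausdorff measure is in the line of the mass transference principle \cite{BV} and its variants \cite{HS,EB,He}, and covering a set only up to a null set follows Daviaud's essential content \cite{Da}.

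\smallskip
\noindent\textbf{Notation:} We write $a\ll b$ if $a\le cb$ for a constant $c>0$, and $a\asymp b$ if $a\ll b\ll a$. We set $\Phi(t)=\Phi(1)$ for $t<1$.

\section{Preliminaries and auxiliary results}\label{S2}

\subsection{Continued fractions}
A \emph{word} is a finite, possibly empty, string $w=(a_1,\dots,a_n)$ of positive integers. We write $|w|=n$, $p_w/q_w=p_n/q_n$, $q_w^-=q_{n-1}$ and $\theta_w=q_w^-/q_w=[a_n,\dots,a_1]$. The relation $w\preceq v$ means that $w$ is a prefix of $v$, and a \emph{chain} is a set of words totally ordered by $\preceq$. The \emph{cylinder} $I_w$ is the image of the irrationals of $(0,1)$ under $w(y)=(p_n+yp_{n-1})/(q_n+yq_{n-1})$. We disregard rational points when calling such a set an interval. The following facts are standard; see \cite{Kh}.

\begin{itemize}
\item[(P$_1$)] The endpoints of $I_w$ are $p_w/q_w$ and $p_{w1}/q_{w1}$, and $\frac12q_w^{-2}\le|I_w|\le q_w^{-2}$. For measurable $Y\subset(0,1)$ we have $\frac12|I_w||Y|\le|w(Y)|\le2|I_w||Y|$.
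\item[(P$_2$)] We have $q_{wc}=cq_w+q_w^-$ for a letter $c$, and $q_wq_v\le q_{wv}\le2q_wq_v$. Denominators at least double every two letters. A rational equals $p_w/q_w$ for at most two words $w$.
\item[(P$_3$)] $|\theta_{wv}-\theta_{w'v}|\le q_v^{-2}$ for all words $w,w',v$.
\item[(P$_4$)] If $x=w(y)\in I_w$ and $n=|w|$, then
\[
\xi_n(x):=\frac1{q_n^2|x-p_n/q_n|}=\frac1y+\theta_w,\qquad\text{so}\qquad a_{n+1}\le\frac{q_{n+1}}{q_n}<\xi_n(x)<a_{n+1}+2.
\]
\item[(P$_5$)] If $|x-p/q|<1/(2q^2)$, then $p/q$ is a convergent of $x$.
\item[(P$_6$)] The words whose cylinders meet an interval $J$ without lying in it form at most two chains, one for each endpoint of $J$.
\end{itemize}
For $P\ge1$ let $\W(P)=\{v:q_v^-\le P<q_v\}$. The cylinders of these words partition the irrationals of $(0,1)$ and are shorter than $P^{-2}$.

\subsection{Hausdorff measure and the function $F$}
Let $\HH^f_\delta(E)$ be the infimum of $\sum f(|J_i|)$ over all covers of $E$ by open intervals of length at most $\delta$, and let $\HH^f=\lim_{\delta\to0}\HH^f_\delta$. The content $\HH^f_\infty$ is countably subadditive and has the same null sets as $\HH^f$.

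The function $\rho$ is non-increasing, and it is positive by Lemma \ref{sieve} below. Put
\[
h(r)=r/\rho(r^{-1/2}),\qquad g(r)=F(r)/r=\inf_{y\le r}f(y)/h(y).
\]
Then $g$ is non-increasing, and
\begin{equation}\label{fgh}
f(y)\ge g(r)h(y)\quad(y\le r),\qquad f(r)\ge F(r)/\rho(r^{-1/2}).
\end{equation}
Also $F$ is non-decreasing, since for $r_1<y\le r_2$ we have $r_2f(y)/h(y)\ge f(r_1)\rho(r_1^{-1/2})\ge F(r_1)$. Thus $F(r)\le F(cr)\le cF(r)$ for $c\ge1$.

\begin{lem}\label{stab}
Let $\bb,\bb'$ be arrays and $D\in\mathbb N$. Suppose that for all large $k$, and all $j$ with $b_{k,j}<\infty$, there are $k',j'$ with $|k-k'|\le D$, $|j-j'|\le D$ and $b'_{k',j'}\le Db_{k,j}$. If $S(\bb')<\infty$, then $S(\bb)<\infty$.
\end{lem}

\begin{proof}
Given cut-offs $m_{k'}$ for $\bb'$, use the cut-off $m=\max\{0,\min_{|k'-k|\le D}m_{k'}-D\}$ for $\bb$. Then $j<m$ implies $j'<m_{k'}$. Hence $\Lambda_k(\bb)\ll\sum_{|k'-k|\le D}\Lambda_{k'}(\bb')$.
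\end{proof}

\section{The complement of $\K(\Phi)$}\label{S3}

For a reduced fraction $p/q$, let $B_{p/q}$ be the open ball about it of radius $1/(q^2\Phi(q))$. Put
\[
X_w(Q)=I_w\setminus\bigcup_{q_w\le q\le Q}B_{p/q},\qquad X_w=\bigcap_QX_w(Q).
\]
By (P$_5$), a point $x\in I_w$ lies in $X_w(Q)$ if and only if
\begin{equation}\label{con}
\xi_n(x)\le\Phi(q_n(x))
\end{equation}
for all $n\ge|w|$ with $q_n(x)\le Q$. Since $\Phi$ is non-decreasing, $\rho(Q)=|X_\emptyset(Q)|$ and $[0,1)\setminus\K(\Phi)=\bigcup_wX_w$. Every rational in the closure of $I_w$ has denominator at least $q_w$. So $X_w=\bigcap_Q\overline{X_w(Q)}$ is a compact set of irrationals. Until Section \ref{eval}, implied constants are absolute unless indicated.

\subsection{Removing the balls}

\begin{lem}\label{sieve}
Let $M\ge320$ and $Q\ge q_w/2$. Then $X_w(Q)$ is a union of at most $8Q^2|X_w(Q)|$ intervals. The balls $B_{p/q}$ with $Q<q\le2Q$ that meet it have total length at most $40|X_w(Q)|/\Phi(Q)$. In particular $|X_w(2Q)|\ge\frac78|X_w(Q)|$.
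\end{lem}

\begin{proof}
The first assertion holds for $q_w/2\le Q<q_w$ by (P$_1$). Assume it for $Q$, and write $\ell=|X_w(Q)|$. The centres of the balls in question are $1/(4Q^2)$-separated, so an interval $J$ meets at most $4Q^2|J|+2$ of these balls. Hence at most $20Q^2\ell$ of them meet $X_w(Q)$, which gives the other two assertions. Each ball creates at most one new interval. So $X_w(2Q)$ consists of at most $28Q^2\ell\le8(2Q)^2|X_w(2Q)|$ intervals, which completes the induction.
\end{proof}

Thus $\rho(2Q)\ge(1-40/\Phi(Q))\rho(Q)$. This proves Proposition \ref{rho}(i). Since $7/8>2^{-1/4}$ and $\Phi\to\infty$, it also gives, for $Q'\ge Q\ge1$,
\begin{equation}\label{slow}
\rho(Q')\gg(Q/Q')^{1/4}\rho(Q),\qquad\rho(2Q\Phi(Q))\gg\rho(Q),\qquad\rho(Q)\gg_{\Phi,\varepsilon}Q^{-\varepsilon}.
\end{equation}

Fix a word $w$. Call $v\succeq w$ \emph{live} if some $x\in I_v$ satisfies \eqref{con} for all $|w|\le n<|v|$, and \emph{safe} if every $x\in I_v$ does. We always have $X_w(Q)\cap I_v\subset X_v(Q)$, with equality if $v$ is safe. By (P$_4$),
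\begin{equation}\label{safe}
v\text{ safe and }c+2\le\Phi(q_v)\quad\Longrightarrow\quad vc\text{ safe}.
\end{equation}
For $P\ge q_w$, the live cylinders from $\W(P)$ cover $X_w(P)$, and the safe ones lie in it.

\begin{lem}\label{stop}
Let $P\ge q_w$ and $L\ge1$. With $v$ running over the live words in $\W(P)$,
\[
\sum_{q_v>LP}|I_v|\Big(\frac{q_v}P\Big)^{1/4}\ll L^{-3/4}|X_w(P)|,\qquad\sum_{v\ \rm not\ safe}|I_v|\ll|X_w(P)|\sum_{i\ge1}\frac{(4/7)^i}{\Phi(2^{-i}P)}.
\]
\end{lem}

\begin{proof}
If $u$ is live and $Q<q_u\le2Q$, then $p_u/q_u$ lies within $Q^{-2}$ of $X_w(Q)$. Lemma \ref{sieve} and the separation of these fractions give
\begin{equation}\label{count}
\#\{u\text{ live}:Q<q_u\le2Q\}\ll Q^2|X_w(Q)|.
\end{equation}
Using Lemma \ref{sieve} again, we obtain for $i\ge1$
\begin{equation}\label{dy}
\sum_{u\text{ live},\ 2^{-i}P<q_u\le2^{1-i}P}\frac1{Pq_u}\ll(4/7)^i|X_w(P)|.
\end{equation}
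Each $v$ has the form $uc$ with $u$ live and $q_u\le P$. For fixed $u$, the numbers $q_{uc}$ form a progression with difference $q_u$. So these words contribute $\ll L^{-3/4}/(Pq_u)$ to the first sum, and \eqref{dy} gives the first bound.

If $v$ is not safe, it has a proper prefix $u\succeq w$ such that \eqref{con}, with $n=|u|$, holds at one point of $I_v$ and fails at another. The word $u$ is live and $q_u\le P$. It determines $v$, because $\xi_n$ is monotone on $I_u$. The letter of $v$ following $u$ exceeds $\Phi(q_u)-2$, so $|I_v|\le1/(Pq_v)\ll1/(Pq_u\Phi(q_u))$. Now apply \eqref{dy}.
\end{proof}

\subsection{Comparing different cylinders}

\begin{pro}\label{mult}
If $M$ is a large enough absolute constant, then for all $w$ and all $Q\ge q_w$,
\[
|X_w(Q)|\asymp|I_w|\,\rho(Q)/\rho(q_w).
\]
\end{pro}

\begin{proof}
Fix $Q$. Put $Z_w=|X_w(Q)|/|I_w|$, $z(t)=\max_{q_w\le t}Z_w$ and $R=32^4$. We first show that
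\begin{equation}\label{ind}
z(Rq_w)\le32Z_w\qquad\text{for every word }w.
\end{equation}
If $q_w>Q$, then $Z_w=1$ and this is clear. We use downward induction on $q_w$. Choose $w'$ with $q_{w'}\le Rq_w$ and $Z_{w'}=z(Rq_w)=:\zeta$. The induction hypothesis for one-letter words gives $z(Rt)\le32z(t)$ for integers $t>q_w$. Iterating from $t=Rq_w$, we get
\begin{equation}\label{grow}
Z_{w'u}\le z(2Rq_wq_u)\ll q_u^{1/4}\zeta\qquad\text{for every word }u.
\end{equation}

\textbf{Step I.} We discard the points of $X_{w'}(Q)$ at which \eqref{con} nearly fails. Let $\Gamma_0=\{y:w'(y)\in X_{w'}(Q)\}$, so that $|\Gamma_0|\ge\zeta/2$. For each word $u$ let
\[
J_u=\{y\in(0,1):\Phi(q_{w'u})-q_u^{-2}<1/y+\theta_{w'u}\le\Phi(q_{w'u})\},
\]
an interval of length $\ll(Mq_u)^{-2}$. Put $\Gamma=\Gamma_0\setminus\bigcup_uu(J_u)$.

Up to a countable set, $J_u$ is the union of the maximal cylinders $I_v$ that it contains, and these have $q_v\gg Mq_u$. By (P$_6$) their parents form at most two chains. Along a chain the reciprocals of the denominators have bounded sum, so $O(t)$ of these words $v$ have $q_v\le t$. Hence $\sum_vq_v^{-7/4}\ll(Mq_u)^{-3/4}$. By \eqref{grow},
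\[
|\Gamma_0\setminus\Gamma|\ll\sum_u\sum_v|I_{uv}|Z_{w'uv}\ll\zeta M^{-3/4}\sum_uq_u^{-5/2}\ll\zeta M^{-3/4},
\]
since $O(q)$ words have denominator $q$. So $|\Gamma|\ge\zeta/4$ if $M$ is large.

\textbf{Step II.} We place copies of $\Gamma$ in $X_w(Q)$. Consider the words $v\in\W(2R)$ whose letters are all at most $M-2$. If $M$ is large, their cylinders have total length at least $1/2$. Take such a $v$, and let $x=wv(y)$ with $y\in\Gamma$. By (P$_4$), $x$ satisfies \eqref{con} for $|w|\le n<|wv|$. Let $u$ be a prefix of the expansion of $y$ with $q_{wvu}\le Q$. Then $q_{w'u}\le2Rq_wq_u\le q_{wvu}$. So (P$_3$), (P$_4$) and the definition of $\Gamma$ give
\[
\xi_{|wvu|}(x)\le\xi_{|w'u|}(w'(y))+q_u^{-2}\le\Phi(q_{w'u})\le\Phi(q_{wvu}).
\]
Thus $x\in X_w(Q)$. Two applications of (P$_1$) give $Z_w\ge|\Gamma|/8\ge\zeta/32$, which is \eqref{ind}.

\textbf{Step III.} Let $P=q_w\le Q$. By \eqref{ind}, $Z_w\asymp z(P)$, and $z(P)\ll Z_v\ll(q_v/P)^{1/4}z(P)$ for $v\in\W(P)$. Take live and safe words relative to the empty word, and let $v$ run over $\W(P)$. By Lemma \ref{stop}, the safe cylinders have total length at least $(1-O(1/M))\rho(P)\ge\rho(P)/2$. Using the same lemma with $L=1$ for the last inequality, we find
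\[
z(P)\rho(P)\ll\sum_{v\text{ safe}}|I_v|Z_v\le\rho(Q)\le\sum_{v\text{ live}}|I_v|Z_v\ll z(P)\rho(P).\qedhere
\]
\end{proof}

\subsection{Covers and mass distribution on $X_w$}

\begin{lem}\label{mu}
For each word $w$ there is a finite measure $\mu$ on $X_w$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\mu(I_v)\ll|I_v|/\rho(q_v)$ for all $v\succeq w$, and $\mu(I_v)\asymp|I_v|/\rho(q_v)$ if $v$ is safe.
\item[\rm(ii)] If $J$ is an interval of length $r\le q_w^{-2}$, then $\mu(J)\ll h(r)$ and $\HH^f_\infty(J\cap X_w)\ll F(r)/\rho(r^{-1/2})$.
\item[\rm(iii)] For every $\varepsilon>0$ there is $L$ such that, for all large $P$, the cylinders of the safe words $v\in\W(P)$ with $q_v\le LP$ carry all but $\varepsilon$ of the mass of $\mu$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu$ be a weak$^*$ limit point, as $Q\to\infty$, of Lebesgue measure on $X_w(Q)$ divided by $\rho(Q)$. It is supported on $X_w$, so the endpoints of cylinders carry no mass. Thus (i) follows from Proposition \ref{mult}.

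For (ii) let $P=r^{-1/2}$, and consider the words $v\in\W(P)$ whose cylinders meet $J\cap X_w$. These cylinders have total length at most $3r$. By \eqref{con} and (P$_4$) we have $q_v\le P\Phi(P)$, so $\rho(q_v)\asymp\rho(P)$ by \eqref{slow}. Now (i) gives $\mu(J)\ll h(r)$.

Next, for any $Q\ge P$, the set $J\cap X_w$ is covered by $\ll Q^2r\rho(Q)/\rho(P)$ intervals of length $Q^{-2}$. If $Q\le P\Phi(P)$, this holds because $\rho(Q)\asymp\rho(P)$. Otherwise it follows by applying Lemma \ref{sieve} and Proposition \ref{mult} to each $X_v(Q)$. Multiplying by $f(Q^{-2})$ and taking the infimum over $Q$ gives the content bound.

Finally, only live cylinders carry mass, and $\mu(I_v)\ll|I_v|(q_v/P)^{1/4}/\rho(P)$ for $v\in\W(P)$. Since $|X_w(P)|\ll\rho(P)$ and $\Phi\to\infty$, Lemma \ref{stop} bounds the mass omitted in (iii) by $O(L^{-3/4})+o(1)$ as $P\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{rho}(ii)}\label{eval}
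We may assume $\gamma\le1$. Take $w$ empty and write $X(\cdot)=X_\emptyset(\cdot)$. For large $k$ put
\[
Q=2^k,\qquad P=2^{-\lceil6\log_2k\rceil}Q,\qquad L=k^2,\qquad\varepsilon_k=\frac{12}{\pi^2}\int_Q^{2Q}\frac{dt}{t\Phi(t)}\ll k^{-\gamma}.
\]
Then $\rho(P)\asymp\rho(Q)$. Let $B$ be the union of the disjoint balls $B_{p/q}$ with $Q<q\le2Q$. Every interval $J$ satisfies
\begin{equation}\label{JB}
|J\cap B|\ll k^{-\gamma}(|J|+Q^{-2}).
\end{equation}
Let $V\subset X(P)$ be the union of the safe cylinders $I_v$ with $v\in\W(P)$ and $q_v\le LP$. By Lemmas \ref{sieve} and \ref{stop}, $X(P)\setminus V$ consists of $\ll L^2P^2\rho(Q)$ intervals of total length $\ll k^{-\gamma}\rho(Q)$. By Lemma \ref{sieve}, $X(P)\setminus X(Q)$ is covered by balls $B_{p'/q'}$ with $q'\le Q$ of total length $\ll k^{-\gamma}\rho(Q)\log k$. If such a ball meets $B$, its length is $\gg Q^{-2}$, because $|p/q-p'/q'|\ge1/(2Q^2)$. Therefore \eqref{JB} gives
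\[
|V\triangle X(Q)|\ll k^{-\gamma}\rho(Q)\log k,\qquad|(V\triangle X(Q))\cap B|\ll k^{-2\gamma}\rho(Q)\log k.
\]

The reduced fractions between the endpoints of $I_v$ are $(ip_v+jp_{v1})/(iq_v+jq_{v1})$ with $i,j\ge1$ coprime. By M\"obius inversion, the number with denominator at most $t\in[Q,2Q]$ is $3\pi^{-2}t^2|I_v|+O((Q/q_v)^{3/2})$. For $I_v$ as in the definition of $V$ we have $q_v/Q\le k^{-4}$, so partial summation yields $|I_v\cap B|=(\varepsilon_k+O(k^{-2}))|I_v|$. Altogether
\[
\rho(2Q)=\rho(Q)-|X(Q)\cap B|=\rho(Q)\big(1-\varepsilon_k+O(k^{-2\gamma}\log k)\big).
\]
Take logarithms and sum over $k$. The errors are summable because $2\gamma>1$.\qed

\section{Proof of Theorem \ref{two}: the convergence case}\label{S4}

Write $\bb=\bb^1$. It suffices to show that $\HH^f_\infty(G(\Psi)\cap X_w)=0$ for each $w$. Constants may now depend on $w$.

Let $x\in G(\Psi)\cap X_w$, and let $n$ be large with $a_na_{n+1}>\Psi(q_n)$. Put $t=q_{n-1}$ and $a=q_n/q_{n-1}$. By (P$_4$) and \eqref{con},
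\begin{equation}\label{adm}
a_n\le a\le\Phi(t),\qquad\Psi(at)<a_na_{n+1}\le a\Phi(at).
\end{equation}
So $(t,a)$ is $1$-admissible. Let $t\in[2^k,2^{k+1})$ and $a\in[2^j,2^{j+1})$. Then $b_{k,j}\le\Psi(q_n)$, and
\[
\Big|x-\frac{p_{n-1}}{q_{n-1}}\Big|<2^{-2k-j},\qquad\Big|x-\frac{p_n}{q_n}\Big|<\frac{a_n}{q_n^2\Psi(q_n)}\le\frac{2^{-2k-j}}{b_{k,j}}.
\]
Let $E_k$ be the set of points $x$ that arise in this way with a given $k$. Then $G(\Psi)\cap X_w\subset\limsup E_k$.

Fix a large $k$ and any $m\ge0$. By \eqref{count} and Proposition \ref{mult}, there are $\ll4^k\rho(2^k)$ possible words $v=(a_1,\dots,a_{n-1})$. For each of them take the following balls:
\begin{itemize}
\item the ball of radius $2^{-2k-m}$ about $p_v/q_v$, provided that $b_{k,j}<\infty$ for some $j\ge m$;
\item for each $j<m$ with $b_{k,j}<\infty$, the balls of radius $2^{-2k-j}/b_{k,j}$ about $p_{vc}/q_{vc}$ for $c<2^{j+1}$.
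\end{itemize}
These balls cover $E_k$. If $b_{k,j}<\infty$, then $2^j\le\Phi(2^{k+1})$ and $b_{k,j}\le2^{j+1}\Phi(2^{k+j+2})$. Two applications of the middle estimate in \eqref{slow} show that $\rho(r^{-1/2})\gg\rho(2^k)$ for every radius $r$ used. By Lemma \ref{mu}(ii),
\[
\HH^f_\infty(E_k)\ll4^k\Big(\sigma_{k,m}+\sum_{j<m}\kappa_{k,j}\Big).
\]
Hence $\HH^f_\infty(E_k)\ll4^k\Lambda_k(\bb)$. This is summable, so $\HH^f_\infty(\limsup E_k)=0$.\qed

\section{Proof of Theorem \ref{two}: the divergence case}\label{S5}

Since $S(\bb^\lambda)$ is non-increasing in $\lambda$, we may assume $1<\lambda\le2$. Write $\bb=\bb^\lambda$, $\eta=\lambda^{1/4}$ and $H=2/(\eta-1)$. Fix a word $w$ and the measure $\mu$ of Lemma \ref{mu}. Constants may depend on $\lambda$, and $k$ is always large.

\subsection{Construction of the targets}
For each $j$ with $b_{k,j}<\infty$, choose a $\lambda$-admissible pair $(t,a)$ with
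\[
t\asymp2^k,\qquad a\asymp2^j,\qquad a\ge H,\qquad\Psi(\lambda at)\le2b_{k,j}.
\]
This is possible because an admissible pair with $a<H$ can be replaced by $(at/H,H)$ when $k$ is large.

For given $k$, the least power $U$ of $\eta$ with $U\ge t$ takes $O(1)$ values as $j$ varies. For a set $\mathcal J$ of indices, let $\Lambda_k(\mathcal J)$ be defined as in \eqref{Lam}, with the sum restricted to $j\in\mathcal J$. This is subadditive in $\mathcal J$, as one sees by using the smaller of two cut-offs. So there is a set $\mathcal J_k$ of indices sharing a value $U=U_k\asymp2^k$ such that $\Lambda_k(\mathcal J_k)\gg\Lambda_k(\bb)$. Put $\omega_k=\min\{1,4^k\Lambda_k(\mathcal J_k)\}$. Then
\begin{equation}\label{om}
\sum_k\omega_k=\infty.
\end{equation}
We keep only those $k$ with $\omega_k>0$ in a suitable residue class, so that \eqref{om} still holds and the intervals $[U_k,\eta U_k)$ are disjoint. Let $\V_k$ be the set of safe words $v$ with $U_k\le q_v<\eta U_k$. For such $v$ we have $\mu(I_v)\asymp h(4^{-k})$.

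Let $v\in\V_k$ and $j\in\mathcal J_k$, and let $(t,a)$ be the chosen pair, so that $t\le q_v\le\eta^2t$. There are $\asymp2^j$ integers $c\in[a,\eta a]$. Each of them satisfies
\[
c+2\le\eta^2a\le\Phi(q_v),\qquad at\le q_{vc}\le\lambda at.
\]
Put $\beta=\max\{H,\Psi(q_{vc})/a\}$. There are $\asymp\beta$ integers $d\in(\beta,\eta\beta]$. By admissibility, each of them satisfies
\[
d+2\le\eta^2\beta\le\Phi(q_{vc}),\qquad cd>\Psi(q_{vc}).
\]
By \eqref{safe} the words $vcd$ are safe. Call $\bigcup_dI_{vcd}$ a \emph{piece}, the union of the pieces over $c$ the $j$th \emph{layer}, and the union of the layers over $j\in\mathcal J_k$ the \emph{target} $T_v$. By Lemma \ref{mu}(i), a piece in the $j$th layer has measure
\begin{equation}\label{piece}
\gg\frac1{\beta q_{vc}^2\,\rho(2^k)}\gg\frac{r_j}{\rho(2^k)},\qquad r_j:=\min\{4^{-k-j},\,2^{-2k-j}/b_{k,j}\}.
\end{equation}

\subsection{The cost of covering a target}

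\begin{lem}\label{cost}
Let $v\in\V_k$. If intervals $J_i$ of length at most $4^{-k}$ cover $\mu$-almost all of $T_v$, then $\sum_if(|J_i|)\gg\omega_k\,\mu(I_v)$.
\end{lem}

\begin{proof}
Call $\rho(2^k)f(|J_i|)$ the cost of $J_i$. By \eqref{fgh} it is at least $F(|J_i|)$. It suffices to show that the total cost is $\gg\Lambda_k(\mathcal J_k)$. Choose $m\ge0$ with $2^{-2k-m-1}<\sup_i|J_i|\le2^{-2k-m}$. Then the total cost is $\gg\sigma_{k,m}$.

Let $j\in\mathcal J_k$ with $j<m$. The intervals meeting a given piece of the $j$th layer cost $\gg F(r_j)$. This is clear if one of them has length at least $r_j$. Otherwise they cost at least $\rho(2^k)g(r_j)\sum h(|J_i|)\gg g(r_j)r_j$, by \eqref{fgh}, Lemma \ref{mu}(ii) and \eqref{piece}.

The $\asymp2^j$ pieces lie in disjoint cylinders of length $\asymp\ell:=4^{-k-j}$, so $J_i$ meets $\ll1+|J_i|/\ell$ of them. There are two cases.
\begin{itemize}
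\item At least half of the pieces meet only intervals of length at most $\ell$. Then the intervals meeting the layer cost $\gg2^jF(r_j)$.
\item Otherwise the intervals longer than $\ell$ that meet the layer have total length $\gg2^j\ell$. Each is shorter than $2^j\ell$, so they cost $\gg g(2^j\ell)2^j\ell=\sigma_{k,j}$.
\end{itemize}
Since $2^jF(\ell)\ge\sigma_{k,j}$, the cost is $\gg\min\{\sigma_{k,j},\kappa_{k,j}\}$ in both cases.

The $j$th layer lies at distance $\asymp2^{-2k-j}$ from $p_v/q_v$, so each $J_i$ meets $O(1)$ layers with $j<m$. The total cost is therefore
\[
\gg\sigma_{k,m}+\sum_{j\in\mathcal J_k,\ j<m}\min\{\sigma_{k,j},\kappa_{k,j}\}\ge\Lambda_k(\mathcal J_k).
\]
For the last inequality, take as cut-off the first $j$ in the sum with $\sigma_{k,j}\le\kappa_{k,j}$, or $m$ if there is none.
\end{proof}

\subsection{Covers of finite cost}
Since $F\not\equiv0$, we have $g(\delta)>0$ for all small $\delta$. Fix such a $\delta\le q_w^{-2}$.

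\begin{pro}\label{ae}
If open intervals $J_i$ of length at most $\delta$ cover $G(\Psi)\cap X_w$ and $\sum_if(|J_i|)<\infty$, then they cover $\mu$-almost all of $X_w$.
\end{pro}

\begin{proof}
Suppose that the compact set $Y=X_w\setminus\bigcup J_i$ has positive measure. Call $v\succeq w$ \emph{heavy} if $\mu(Y\cap I_v)>0$. We claim that for every heavy $w'$ there is $v\in\bigcup_k\V_k$ with $v\succeq w'$ and $\mu(Y\cap T_v)>0$. Given this, $w'$ has a heavy extension $vcd$ with $cd>\Psi(q_{vc})$. Iterating from $w$ gives nested heavy cylinders that shrink to a point of $Y\cap G(\Psi)$, a contradiction.

Suppose that the claim fails for $w'$, and let $\V_k'$ be the set of heavy words $v\succeq w'$ in $\V_k$. For each of them the $J_i$ cover almost all of $T_v$. We show that
\[
\Sigma=\sum_k\omega_k\sum_{v\in\V_k'}\mu(I_v)
\]
is both finite and infinite.

\textbf{Step I: $\Sigma<\infty$.} Fix $i$, and consider the words $v\in\V'_k$, for all $k$, whose targets meet $J_i$. As $v$ is heavy, $I_v\not\subset J_i$. By (P$_6$) these words form at most two chains. A chain has $O(1)$ members in each $\V_k$. So, by \eqref{slow}, the words with $4^{-k}<|J_i|$ satisfy
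\[
\sum_v\mu(I_v)\ll\sum_{k:\,4^{-k}<|J_i|}h(4^{-k})\ll h(|J_i|)\le f(|J_i|)/g(\delta).
\]

We show next that only $O(1)$ of the words have $4^{-k}\ge|J_i|$. Let $v^*$ be the longest such word in one chain, and let $v$ be another that is at least two letters shorter, say $vcd\preceq v^*$. The word $vcd$ is heavy, so $I_{vcd}$ is not one of the cylinders forming $T_v$, and is disjoint from $T_v$. Since $J_i$ meets both sets, it contains an endpoint of $I_{vcd}$. This is a rational with denominator at most $2q_{v^*}\ll|J_i|^{-1/2}$. The interval $J_i$ contains $O(1)$ such rationals, and each is an endpoint of at most four cylinders by (P$_1$) and (P$_2$). This proves the assertion.

For each $v\in\V'_k$, either $T_v$ meets some $J_i$ longer than $4^{-k}$, or Lemma \ref{cost} applies to the intervals that meet $T_v$. Summing over $v$ gives
\[
\Sigma\ll(1+1/g(\delta))\sum_if(|J_i|)<\infty.
\]

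\textbf{Step II: $\Sigma=\infty$.} Let $Y'$ be the support of the restriction of $\mu$ to $Y\cap I_{w'}$. It is a compact subset of $I_{w'}$ with $\varepsilon:=\mu(Y')>0$, and every word extending $w'$ whose cylinder meets $Y'$ is heavy. Take $L$ from Lemma \ref{mu}(iii) for $\varepsilon/2$, and put $P=(\eta-1)U_k/L$. For large $k$, consider the safe words $u\in\W(P)$ with $q_u\le LP$ and $I_u\cap Y'\ne\emptyset$. They extend $w'$, and their cylinders have total measure at least $\varepsilon/2$.

For each such $u$, the numbers $q_{ue}$ with $e\ge1$ start below $U_k$ and increase in steps of $q_u\le(\eta-1)U_k$. Choose $e$ with $U_k\le q_{ue}<\eta U_k$. Then $e\ll L$. So $ue\in\V_k$ for large $k$ by \eqref{safe}, and $\mu(I_{ue})\gg L^{-2}\mu(I_u)$.

The cylinders $I_{ue}$ are disjoint, have total measure $\gg L^{-2}\varepsilon$, and lie within $P^{-2}$ of $Y'$. Since $Y'$ is closed, the total measure of those that miss $Y'$ tends to $0$ as $k\to\infty$. The others come from words in $\V_k'$. Hence $\liminf_k\sum_{v\in\V_k'}\mu(I_v)>0$, and $\Sigma=\infty$ by \eqref{om}.
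\end{proof}

\subsection{Conclusion}
Let $E=G(\Psi)\setminus\K(\Phi)$ and $g_0=g(0+)=\liminf_{r\to0}f(r)/h(r)\in(0,\infty]$. By \eqref{fgh} and Lemma \ref{mu}, every cover as in Proposition \ref{ae} satisfies
\[
\sum_if(|J_i|)\ge g(\delta)\sum_ih(|J_i|)\gg g(\delta)\mu(X_w)\gg g(\delta)|I_w|/\rho(q_w),
\]
with absolute constants. Thus $\HH^f(E\cap I_w)\gg g_0|I_w|/\rho(q_w)$ for every $w$. For any $P$, an interval $J\subset[0,1)$ is, up to a countable set, a disjoint union of cylinders with denominators above $P$. Therefore
\[
\HH^f(E\cap J)\gg g_0|J|/\rho(P).
\]
If $g_0=\infty$ or $\rho(P)\to0$, then $\HH^f(E\cap J)=\infty$. Otherwise $\liminf_{r\to0}f(r)/r<\infty$. Then $\HH^f$ is locally finite and translation invariant, so it is a multiple of Lebesgue measure. In that case $|E\cap J|\gg|J|$ for all $J$, and $E$ has full measure by the density theorem.\qed

\section{Proofs of the zero--full laws}\label{S6}

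\subsection{Proof of Theorem \ref{reg}}
By its definition, $A$ is non-decreasing and unbounded, $A(q)=o(q)$, and $A(\lambda q)\le\lambda A(q)$ for $\lambda\ge1$. Moreover $1\le a<A(q)$ implies $a\le\Phi(q/a)$. Part (i) follows from \eqref{adm}, which gives $\Psi(q_n)<A(q_n)\Phi(q_n)$ infinitely often at any point of the set.

Suppose that $S(\bb)<\infty$. Let $(t,a)$ be $1$-admissible for the pair $(\Psi/4,\Phi)$, with $t$ large, and put $q=at$. Then $\alpha(q)\le4a$ and $a\le A(q)$. The interval given by regularity contains a power $2^l\asymp q$, for which
\[
\Psi(2^l)\ll\Psi(q),\qquad\alpha(2^l)\ll a\ll A(2^l).
\]
As $\alpha(2^l)\le A(2^l)$, there is $j$ with $\alpha(2^l)\le2^j\le2A(2^l)$ and $2^j\asymp a$. Then $2^{l-j}\asymp t$ and $b_{l-j,j}\ll\Psi(q)$. Lemma \ref{stab} and Theorem \ref{two}(i) give $\HH^f(G(\Psi/4)\setminus\K(\Phi))=0$.

Suppose that $S(\bb)=\infty$. Choose $\lambda\in(1,2)$ with $\Psi/\Phi\le\lambda^{-4}A$ for all large arguments. Let $k$ be large and $b_{k,j}<\infty$, and let $[Q,2Q]\ni2^{k+j}$ be given by regularity. Put
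\[
a=\min\{2^{j+1}K,\ \lambda^{-2}A(Q)\},\qquad t=Q/a.
\]
Then $a\asymp2^j$ and $t\asymp2^k$. Since $\lambda a<A(Q)$, we have $\lambda a\le\Phi(t)$. For $q\in[Q,\lambda Q]$,
\[
\lambda\Psi(q)/\Phi(q)\le\min\{2^{j+1}K,\ \lambda^{-3}A(\lambda Q)\}\le a.
\]
So $(t,a)$ is $\lambda$-admissible, and $\Psi(\lambda at)\le Kb_{k,j}$. By Lemma \ref{stab}, $S(\bb^\lambda)=\infty$, and Theorem \ref{two}(ii) applies. The statement on $D(\psi)^c$ follows from the two cases and \eqref{incl}.\qed

\subsection{Proof of Corollary \ref{dim}}
Suppose first that $\sum1/(q\Phi(q))<\infty$, so that $F(r)\asymp r^s$. Then $\sigma_{k,j}$ decays geometrically in $j$, whence $\Lambda_k(\bb)\asymp\sum_j\min\{\sigma_{k,j},\kappa_{k,j}\}$. If $b_{k,j}<\infty$, then with $q=2^{k+j}$ and $a=2^j$ we have
\[
4^k\min\{\sigma_{k,j},\kappa_{k,j}\}\asymp(q^2/a)^{1-s}\big/\max\{a,\Psi(q)^s\}.
\]
For fixed $q$ this decays geometrically in $j$, and the least permitted $a$ is $\asymp\alpha(q)$. So $S(\bb)$ and \eqref{sser} converge together.

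If $\sum1/(q\Phi(q))=\infty$, then $\Phi(2^l)\le l^2$ for infinitely many $l$. For large such $l$, subcriticality gives $\alpha(2^l)\le l^2$ and $\Psi(2^l)\le l^4$. So \eqref{sser} diverges for every $s<1$. By \eqref{slow}, $F(r)\gg r^{s'}$ for $r\le1$ and any $s'\in(s,1)$. The computation above, with $s'$ in place of $s$, then shows that $S(\bb)=\infty$.

Finally, let $d_1,d_2$ be the two ratios in the dimension formula. The general term of \eqref{sser} equals
\[
\min\{(q^2/\alpha(q))^{d_1-s},\ (q^2\Psi(q)/\alpha(q))^{d_2-s}\},
\]
and both bases are $\gg q$. The series therefore converges for $s$ above the stated upper limit and diverges for $s$ below it.\qed

\subsection{Proof of Theorem \ref{one}}
Here $\alpha\le2^{j_0}$ for some $j_0$, so the pair is regular and subcritical. The last assertion follows from Corollary \ref{dim} and Cauchy condensation. It remains to compare \eqref{ser} with $S(\bb)$, where $\bb$ is the array of Theorem \ref{reg}.

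Let $b^*_{k,j}=\Psi(2^{k+j})$ for all $k,j$, and let $\kappa_{k,j}$ now refer to $\bb^*$. Put
\[
T(l,j)=2^{2l-j}F\big(2^{j-2l}/\Psi(2^l)\big).
\]
This is non-increasing in $j$, and the terms of \eqref{ser} are $T(k+j,j)=4^k\kappa_{k,j}$.

If \eqref{ser} converges, use the least cut-off $m$ with $2^m>\Psi(2^k)$. Then $\sigma_{k,m}\le\kappa_{k,0}$, so $S(\bb)\le S(\bb^*)<\infty$.

Conversely, let $S(\bb)<\infty$. We have $b_{k,j}=b^*_{k,j}$ whenever $j\ge j_0$ and $2^j\le\Phi(2^k)$. So for large $k$,
\[
4^k\Lambda_k(\bb)\ge4^k\min\{\sigma_{k,j_0},\kappa_{k,j_0}\}\gg T(k+j_0,0),
\]
and $\sum_lT(l,0)<\infty$. Lowering a cut-off, if necessary, to the least $m$ with $2^m>\Phi(2^k)$ gives
\[
4^k\Lambda_k(\bb^*)\le4^k\Lambda_k(\bb)+4^kF\big(4^{-k}/\Phi(2^k)\big)+\sum_{j<j_0}T(k+j,0).
\]
The middle term is $\ll T(k,0)$, so $S(\bb^*)<\infty$.

Now let $T(l,j)$ be a term of \eqref{ser}, so that $2^j\le\Psi(2^l)$. Put $i=\lfloor j/3\rfloor$ and $n=l-i$. Then
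\[
T(l,j)\le T(l,i)=4^n\kappa_{n,i},\qquad T(l,j)\le2^{2l-j}F(4^{-l})\le4^n2^{-i}\sigma_{n,i}.
\]
Each pair $(n,i)$ arises at most three times, and $\sum_i\min\{\kappa_{n,i},2^{-i}\sigma_{n,i}\}\le2\Lambda_n(\bb^*)$. Hence \eqref{ser} is at most $6S(\bb^*)$.\qed

\section{Final remarks: the critical case}\label{S7}

\subsection{Proof of Theorem \ref{crit}}
We build a Cantor set first and then choose $\Psi$ to match it. For a word $v$ with $q_v\ge2$ put
\[
q(v)=q_v^3-q_v+q_v^-,\qquad\hat v=(v,\ q_v^2-1,\ q(v)^2-1).
\]
Then $q(v)$ is the denominator of $(v,q_v^2-1)$, and $q_{\hat v}\asymp q_v^9$.

\textbf{The Cantor set.} Start from a one-letter word $(N)$, with $N$ large in terms of $s$, and give it mass $1$. Suppose that $v$ has received mass $\nu(v)$. If $\nu(v)q_v^{18s}>1$, split the mass equally between $v2$ and $v4$. Otherwise put $v$ in a set $\V$ and pass all its mass to $\hat v$.

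A split multiplies $\nu(v)q_v^{18s}$ by a factor between $1/2$ and $5^{18s}/2<1$. Passing from $v$ to $\hat v$ multiplies it by more than $2$. So every $v\in\V$ comes from a split, and
\[
\nu(\hat v)=\nu(v)\asymp q_v^{-18s}\asymp|I_{\hat v}|^s.
\]
Let $\V^{(i)}$ consist of the words of $\V$ with exactly $i$ proper prefixes in $\V$. This set is finite and has total mass $1$. The sets $\bigcup_{v\in\V^{(i)}}I_{\hat v}$ decrease to $Y:=\limsup_{v\in\V}I_{\hat v}$, and these covers show that $\HH^s(Y)<\infty$.

The masses define a non-atomic probability measure $\nu$ on $Y$. Since $\nu(v)q_v^{2s}$ decreases at each split, $\nu(v)\ll|I_v|^s$ throughout the construction. Let $J$ be an interval containing two points of $Y$, and let $v$ be the last word of the construction with $J\cap Y\subset I_v$. Then $J$ meets $I_{v2}$ and $I_{v4}$, so it contains $I_{v3}$. Hence $\nu(J)\ll|J|^s$, and $\HH^s(Y)>0$ by the mass distribution principle.

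All partial quotients of a point of $Y$ are at least $2$. So $\xi_n<a_{n+1}+1\le q_n^2$ for $n\ge1$, and $Y\cap\K(\Phi)=\emptyset$.

\textbf{The function.} For integers $q\ge2$ let $\Psi_0(q)=\lfloor q^{2/3}\rfloor(q^2-1)$. Put $\Psi(q)=\Psi_0(q)-1$ if $q=q(v)$ for some $v\in\V$, and $\Psi(q)=\Psi_0(q)$ otherwise. Extend it by $\Psi(t)=\Psi(\max\{2,\lfloor t\rfloor\})$. Since $\Psi_0$ is integer-valued and strictly increasing, $\Psi$ is non-decreasing. Clearly $\Psi(q)\sim q^{8/3}$.

Let $x\notin\K(\Phi)$ have $a_1\ge2$. For large $n$ we have $a_n\le\lfloor q_n^{2/3}\rfloor$ and $a_{n+1}\le q_n^2-1$. So $a_na_{n+1}>\Psi(q_n)$ if and only if both are equalities and $q_n=q(v)$ for some $v\in\V$.

Since $q_v^3-q_v<q(v)<q_v^3$, we have $\lfloor q(v)^{2/3}\rfloor=q_v^2-1$. If $q_n=q(v)$ and $a_n=q_v^2-1$, then the inequalities $q_n/(a_n+1)\le q_{n-1}\le q_n/a_n$ force $q_{n-1}=q_v$, and so $q_{n-2}=q_v^-$. Thus $[a_{n-1},\dots,a_1]=\theta_v$, which gives $(a_1,\dots,a_{n-1})=v$ because both words begin with a letter at least $2$.

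It follows that $x\in G(\Psi)$ if and only if $x\in I_{\hat v}$ for infinitely many $v\in\V$, that is, $x\in Y$. On the irrationals, both $G(\Psi)$ and $\K(\Phi)$ are invariant under $x\mapsto1-x$. Therefore $G(\Psi)\setminus\K(\Phi)=Y\cup(1-Y)$.\qed

\subsection{Scope of the results}
The functions just constructed for different $s$ differ from each other by at most $1$. At the threshold, then, the asymptotic behaviour of $\Psi$ and $\Phi$ does not even determine the dimension.

Below the threshold, the first ratio in Corollary \ref{dim} plays no role for powers, but it cannot be omitted. Let $\Phi=Q_{n+1}$ on $[Q_n,Q_{n+1})$, where $\log Q_{n+1}/\log Q_n\to\infty$, and let $\Psi=A\Phi/2$. This pair is regular and subcritical. On $[Q_n,Q_{n+1})$ we have $A(q)\ge q/Q_n$, so the two ratios are $O(\log Q_n/\log q)$ and $O(\log q/\log Q_{n+1})$. The dimension is therefore $0$, while the second ratio has upper limit $1/3$.

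Theorem \ref{two} also applies to subcritical pairs that are not regular, but we do not know whether a zero--full law holds for all such pairs.

\end{document}
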